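# A short proof of the extremal theorem for $\ell_p$-bisections of triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu recently proved that, for fixed $2<p<\infty$ and large even $n$, the $n$-vertex triangle-free graphs that are hardest to bisect in the $\ell_p$-norm are complete bipartite. We give a short, elementary and self-contained proof. It treats all $p\ge 2$ at once and gives a threshold on $n$ that does not depend on $p$. Wu's quantitative stability theorem also follows.

## 1. Introduction

Throughout, $G=(V,E)$ has $n=2N$ vertices. We write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number between disjoint sets $S$ and $T$. A *bisection* is a partition $V=V_1\cup V_2$ with $|V_1|=|V_2|$. Let
$$D_p(G)=\min\,\bigl\|(e(V_1),e(V_2))\bigr\|_p ,$$
the minimum being over all bisections. Let $M_p(n)$ be the maximum of $D_p(G)$ over triangle-free $G$.

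Put $f(k)=k(N-k)$. For integers $0\le a\le N$, counting edges gives
$$H(a):=D_p(K_{a,n-a})=\min_{k\in\mathbb Z,\ 0\le k\le a/2}\bigl\|(f(k),f(a-k))\bigr\|_p .$$
Let $B_p(n)=\max_a H(a)$. Clearly $M_p(n)\ge B_p(n)$.

**Previous results.** Balogh, Clemen and Lidický [1] asked for the value of $M_p(n)$. They proved that $M_1(n)\le n^2/16$ for large even $n$, and that $M_\infty(n)=n^2/18$ for large $n$ divisible by $12$. Wu [4] noted that the first bound extends to $1\le p\le2$, where it is attained exactly when $4\mid n$.

Wu's main theorem [4, Theorem 1.1] states that for each $2<p<\infty$ there is $n_p$ such that, for even $n\ge n_p$, we have $M_p(n)=B_p(n)$ and the extremal graphs are exactly the optimal complete bipartite graphs. I know of no other proof. We prove the following slightly stronger form.

**Theorem 1.** *There is an absolute constant $n_0$ such that $M_p(n)=B_p(n)$ for all $2\le p\le\infty$ and all even $n\ge n_0$. If $p<\infty$, the extremal graphs are precisely the graphs $K_{a,n-a}$ with $0\le a\le N$ and $H(a)=B_p(n)$.*

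**What is new.** The main contribution is the proof, which occupies Sections 2 and 3 and uses nothing deeper than Chebyshev's inequality. It simplifies [4] in two places.

1. *Finding an independent half.* Wu samples around a maximum independent set, which is insufficient near $p=2$ [4, Example 4.2]. That proof therefore adds a structural dichotomy, an appendix of rational certificates, and a division into three ranges of $p$ that uses a phase-transition analysis. We sample around a neighbourhood chosen by one counting identity (Lemma 3). This works for every $p\ge2$.

2. *Passing to the exact result.* Wu locates the optimal class ratio, proves stability with error $O_p(n)$, and then estimates gradients and Hessians at an integer minimizer. We need only crude stability and no information about the optimal ratio. We put all badly behaved vertices in the heavier half and compare with a complete bipartite graph coordinate by coordinate (Proposition 5).

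The uniform threshold and the remaining residue classes of $n$ for $p=2$ and $p=\infty$ are by-products.

**Borrowed ideas.** Averaging over neighbourhood cuts goes back to Erdős, Faudree, Pach and Spencer [2], and extending a neighbourhood randomly to a half is used in [1]. Step 1 of Proposition 5 is a simplified form of arguments in [4, Lemmas 4.4, 5.1 and 5.2]. Working with a maximum cut is standard in the stability method [3]. No result of these papers is assumed.

## 2. Three lemmas

Fix $p\in[2,\infty]$ and abbreviate $\|\cdot\|=\|\cdot\|_p$, $D=D_p$ and $B=B_p(n)$. Put $\varphi(t)=t(\frac12-t)$, so that $f(tn)=\varphi(t)n^2$. We shall use
$$\|(x,y+t)\|\ge\|(x,y)\|+t/2\qquad(0\le x\le y,\ t\ge0).\tag{1}$$
This is clear for $p=\infty$. For finite $p$, the derivative of the norm in $y$ is $(y/\|(x,y)\|)^{p-1}$, which is at least $1/2$ when $y\ge x$.

A *weighting* of $G$ is a map $w:V\to[0,1]$ with $\sum_v w_v=N$. Its *cost* is the vector $(z_1,z_2)$, where
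$$z_1=\sum_{uv\in E}w_uw_v,\qquad z_2=\sum_{uv\in E}(1-w_u)(1-w_v).$$

**Lemma 2.** *Every weighting satisfies $D(G)\le\|(z_1,z_2)\|+3n^{3/2}$.*

*Proof.* Independently put each vertex $v$ in $V_1$ with probability $w_v$, and otherwise in $V_2$. Then $|V_1|$ has mean $N$ and variance at most $n/4$. Disjoint edges behave independently, so $e(V_i)$ has mean $z_i$ and variance at most $\frac14\sum_v d(v)^2\le n^3/4$. By Chebyshev's inequality, each of
$$\bigl||V_1|-N\bigr|\le\sqrt n,\qquad e(V_1)\le z_1+n^{3/2},\qquad e(V_2)\le z_2+n^{3/2}$$
fails with probability at most $1/4$. Take an outcome satisfying all three, and balance it by moving at most $\sqrt n$ vertices. This adds at most $n^{3/2}$ edges to one part. ∎

**Lemma 3.** *A triangle-free graph with maximum degree at most $N$ has a weighting with $z_1\le n^2/20$ and $z_2\le n^2/32$.*

*Proof.* Each neighbourhood $\Gamma(v)$ is independent, so it meets exactly $\sum_{u\in\Gamma(v)}d(u)$ edges. Hence
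$$\sum_v e\bigl(V\setminus\Gamma(v)\bigr)=n|E|-\sum_u d(u)^2=\sum_v d(v)\bigl(N-d(v)\bigr).$$
So some vertex $v$ has $e(V\setminus\Gamma(v))\le f(d(v))$. Write $d(v)=rn$, where $r\le\frac12$, and put $\phi=\varphi(r)\le\frac1{16}$. At most $\phi n^2$ edges avoid $\Gamma(v)$. By the degree bound, at most $rn^2/2$ edges meet it.

Give weight $1$ to the vertices of $\Gamma(v)$ and weight $\lambda$ to all others, where
$$\lambda=\frac{1/2-r}{1-r},\qquad \mu=1-\lambda=\frac1{2(1-r)}.$$
The weights sum to $N$. Since $(1-r)^2-4r(1-2r)=(1-3r)^2\ge0$,
$$\frac{z_2}{n^2}\le\mu^2\phi=\frac{r(1-2r)}{8(1-r)^2}\le\frac1{32}.$$
Next, $\lambda r/2=\mu\phi$, and AM–GM gives $\phi=2r(1-r)^2\lambda\mu\le\frac8{27}\lambda\mu$. Therefore
$$\frac{z_1}{n^2}\le\frac{\lambda r}2+\lambda^2\phi=(1-\lambda\mu)\phi\le\Bigl(1-\frac{27}8\phi\Bigr)\phi\le\frac{101}{2048}<\frac1{20},$$
because $(1-\frac{27}{8}\phi)\phi$ is increasing for $\phi\le\frac1{16}$. ∎

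Let $L=\|(\frac1{20},\frac1{32})\|$. As $p\ge2$, we have $0.05\le L\le(20^{-2}+32^{-2})^{1/2}<0.059$. One complete bipartite graph beats this value for every $p$.

**Lemma 4.** $B\ge(L+0.001)n^2-n$.

*Proof.* Let $a=\lfloor0.3n\rfloor$, let $0\le k\le a/2$, and put $t=k/n\le0.15$. The vector $(f(k),f(a-k))$ is within distance $n$ of $n^2y$, where $y=(\varphi(t),\varphi(0.3-t))$.

- If $t\le0.1$, then $\|y\|\ge y_2\ge0.06$.
- If $0.1\le t\le0.15$, then $y_1\ge0.04>\frac{1.05}{32}$ and $y_2\ge0.0525=\frac{1.05}{20}$, so $\|y\|\ge1.05L$.

In both cases $\|y\|\ge L+0.001$. ∎

## 3. Proof of Theorem 1

Set $\delta=10^{-28}$ and $n_0=10^{57}$, so that $3n^{3/2}\le\delta n^2$ for $n\ge n_0$. These constants are not optimized.

Let $(X,Y)$ be a maximum cut of $G$, not necessarily balanced. Let $K$ be the complete bipartite graph with classes $X$ and $Y$. Call the edges of $G$ that are not in $K$ *extra*, and the edges of $K$ that are not in $G$ *missing*. Let $h$ be the number of extra edges and $m$ the number of missing edges.

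Fix an optimal bisection $(U_1,U_2)$ of $K$, labelled so that its parts span $c_1\le c_2$ edges of $K$. Thus
$$c_i=|U_i\cap X|\,|U_i\cap Y|,\qquad \|(c_1,c_2)\|=D(K)\le B.$$

**Proposition 5.** *Let $n\ge n_0$, and let $G$ be triangle-free with $D(G)\ge B-\delta n^2$. Then $G$ has a bisection with*
$$e(V_1)\le c_1,\qquad e(V_2)\le c_2-\frac{h+m}{2000}.$$

*Proof.* By Lemma 2, every weighting of $G$ satisfies
$$\|(z_1,z_2)\|\ge B-2\delta n^2.\tag{2}$$
The right side exceeds $Ln^2$ by Lemma 4. So, by Lemma 3, some vertex has degree greater than $N$. Its neighbourhood contains an independent set $I$ of size $N$.

**Step 1: there are few extra edges.** Let $J=V\setminus I$, let $S$ be a largest independent subset of $J$, and put $T=J\setminus S$ and $a=|S|$. Neighbourhoods are independent, so every vertex has at most $a$ neighbours in $J$. Summing over $I$ and over $T$ gives
$$e(I,J)\le aN,\qquad e(S,T)+2e(T)\le a|T|=f(a).$$
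Put $q=f(a)-e(J)$. The second inequality says that $e(T)\le q$. The number of non-adjacent pairs in $S\times T$ is therefore $q+e(T)\le2q$.

Let $k\le a/2$ attain the minimum defining $H(a)$, and put $\theta=k/a\le\frac12$. Give weight $\theta$ to the vertices of $J$ and $1-\theta$ to those of $I$. Then
$$\begin{aligned}
z_1&=\theta^2e(J)+\theta(1-\theta)e(I,J)\le f(k),\\
z_2&=(1-\theta)^2e(J)+\theta(1-\theta)e(I,J)\le f(a-k)-q/4 .
\end{aligned}$$
Since $z_1\le z_2$, inequality (1) gives $B\ge H(a)\ge\|(z_1,z_2)\|+q/8$. By (2), $q\le16\delta n^2$.

For $v\in I$ there are no edges between $\Gamma(v)\cap S$ and $\Gamma(v)\cap T$, so one of these sets has size at most $\sqrt{2q}$. Add each $v\in I$ to whichever of $S$ and $T$ contains fewer of its neighbours. This gives a cut with at most $q+N\sqrt{2q}$ edges inside its classes. As $(X,Y)$ is a maximum cut,
$$h\le q+N\sqrt{2q}\le3\sqrt\delta\,n^2.$$

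**Step 2: there are few missing edges.** Give weight $|U_1\cap X|/|X|$ to the vertices of $X$, and $|U_1\cap Y|/|Y|$ to those of $Y$. The edges between $X$ and $Y$ contribute $\bigl(1-\frac{m}{|X||Y|}\bigr)(c_1,c_2)$ to the cost. The extra edges contribute at most $h$ to $z_1+z_2$. Since $|X||Y|\le n^2/4$, inequality (2) gives
$$B-2\delta n^2\le\Bigl(1-\frac{4m}{n^2}\Bigr)D(K)+h.$$
By Lemma 4 and Step 1, this implies $D(K)\ge n^2/20$. As $D(K)\le B$, it then also gives $m/5\le h+2\delta n^2$. Hence
$$m\le25\sqrt\delta\,n^2,\qquad\text{that is,}\qquad \sqrt m\le5\cdot10^{-7}n.\tag{3}$$
Moreover $c_2\ge D(K)/2\ge n^2/40$. Both factors of $c_2$ are at most $n/2$, so
$$|U_2\cap X|\ge n/20,\qquad |U_2\cap Y|\ge n/20.\tag{4}$$

**Step 3: put the bad vertices in the heavier half.** Let $W$ be the set of vertices lying in at least $n/40$ missing edges. By (3), $|W|\le80m/n\le n/40$.

Every extra edge meets $W$. Indeed, its ends have no common neighbour in the opposite class, which has at least $n/20$ vertices by (4).

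A vertex with $d$ neighbours in its own class has at least $d$ neighbours in the other class, because the cut is maximum. All pairs between these two sets of neighbours are missing, so $d\le\sqrt m$. Consequently
$$h\le|W|\sqrt m\le\frac{80m\sqrt m}{n}\le10^{-4}m.\tag{5}$$

Choose $V_2$ uniformly at random among the sets that contain $W$ and satisfy $|V_2\cap X|=|U_2\cap X|$ and $|V_2\cap Y|=|U_2\cap Y|$. Such sets exist by (4), and each vertex lies in $V_2$ with probability at least $\frac1{20}-\frac1{40}=\frac1{40}$. The choices in $X$ and in $Y$ are independent, so some outcome $V_2$ contains at least $m/1600$ missing edges. Its complement $V_1$ avoids $W$ and so contains no extra edge. Thus $e(V_1)\le c_1$, and by (5),
$$e(V_2)\le c_2+h-\frac m{1600}\le c_2-\frac{h+m}{2000}.\qquad∎$$

*Proof of Theorem 1.* Let $G$ be extremal, so that $D(G)\ge B$. Proposition 5 gives
$$B\le D(G)\le\Bigl\|\Bigl(c_1,\;c_2-\frac{h+m}{2000}\Bigr)\Bigr\|\le\|(c_1,c_2)\|=D(K)\le B.$$
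So equality holds throughout, and $M_p(n)=B$. If $p<\infty$, the norm is strictly increasing in each nonnegative coordinate. Hence $h=m=0$, that is, $G=K$. Conversely, every $K_{a,n-a}$ with $H(a)=B$ is triangle-free and attains $M_p(n)$. ∎

## 4. Stability and the optimal class sizes

This section is not needed for Theorem 1. It shows that Proposition 5 also yields Wu's two companion results [4, Theorem 1.2 and Corollary 6.3], with different constants.

Fix $2<p<\infty$. For $0\le s\le\frac12$ let
$$F(s)=\min_{0\le\theta\le1/2}\bigl\|\bigl(\varphi(\theta s),\varphi((1-\theta)s)\bigr)\bigr\|.$$
The maximizer and maximum of this function are called $\sigma_p$ and $\gamma_p$ in [4].

**Corollary 6.** *The function $F$ has a unique maximizer $\sigma$. Put $\gamma=F(\sigma)$. There is $C=C(p)$ such that the following hold for even $n$.*

1. *We have $|B-\gamma n^2|\le n$, and every $a$ with $H(a)=B$ satisfies $|a-\sigma n|\le C$.*
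2. *Let $n\ge n_0$ and $0\le\eta\le\delta/2$, and let $G$ be triangle-free with $D(G)\ge(\gamma-\eta)n^2$. Then any maximum cut with $|X|\le|Y|$ satisfies*
$$n\bigl||X|-\sigma n\bigr|+h+m\le C(\eta n^2+n),$$
*and $G$ is within $C(\eta n^2+n)$ edge edits of $K_{\lfloor\sigma n\rfloor,\,n-\lfloor\sigma n\rfloor}$.*

*Proof.* We use a counterpart of (1):
$$\|(x,y-t)\|\le\|(x,y)\|-\frac t{2p}\qquad(0\le x\le y,\ 0\le t\le y).\tag{6}$$
To prove it, assume $y>0$ and put $R=\|(x,y)\|$. Then $x^p+(y-t)^p\le R^p-ty^{p-1}\le R^p(1-\frac t{2y})$. Take $p$th roots, and use $(1-u)^{1/p}\le1-u/p$ and $R\ge y$.

The function $F$ is $\frac12$-Lipschitz, and $F\le\varphi$ with equality at $s=\frac12$. Also $F(\frac14)<\varphi(\frac14)$, because $p>2$ gives
$$\varphi(t)^p+\varphi(\tfrac14-t)^p\le t^p+(\tfrac1{16}-t^2)^p<16^{-p}$$
for small $t>0$. Define $\sigma$ as the least $s\ge\frac14$ with $F(s)=\varphi(s)$. Put $\gamma=F(\sigma)$ and $\beta=\sigma-\frac14>0$. We claim that
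$$F(s)\le\gamma-\frac{\beta}{2p}|s-\sigma|\qquad(0\le s\le\tfrac12),\tag{7}$$
so that $\sigma$ is the unique maximizer.

For $s\ge\sigma$, the claim follows from $F(s)\le\varphi(s)\le\gamma-2\beta(s-\sigma)$.

For $\frac14\le s<\sigma$, a minimizing $\theta$ has $\varphi((1-\theta)s)\le F(s)<\varphi(s)$, which forces $(1-\theta)s<\frac12-s$. Letting $s\uparrow\sigma$ and passing to a convergent subsequence, we obtain a minimizing $\theta\le\frac12$ for $F(\sigma)$ with $(1-\theta)\sigma\le\frac12-\sigma$. Keep this $\theta$ and replace $\sigma$ by any $s\in[0,\sigma]$. Since $\varphi'\ge2\beta$ on $[0,\frac12-\sigma]$, the smaller coordinate does not increase, and the larger one drops by at least $\beta(\sigma-s)$. Now (6) gives (7).

Rounding $\theta a$ down to an integer shows that $n^2F(a/n)\le H(a)\le n^2F(a/n)+n$. Hence $H(\lfloor\sigma n\rfloor)\ge\gamma n^2-n$, and by (7),
$$H(a)\le\gamma n^2+n-\frac{\beta}{2p}\,n\,|a-\sigma n|.\tag{8}$$
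These two bounds prove part 1.

In part 2 we have $D(G)\ge B-\delta n^2$ by part 1. So Proposition 5 and (6) give
$$(\gamma-\eta)n^2\le D(G)\le H(|X|)-\frac{h+m}{4000p}.$$
Together with (8), this proves the displayed bound. Finally, moving at most $\bigl||X|-\sigma n\bigr|+1$ vertices makes $|X|=\lfloor\sigma n\rfloor$, and each move costs at most $n$ edits. ∎
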